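\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Convergence without analyticity for the Cahn--Hilliard equation\\
and other mass-conserving flows in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded solution of the one-dimensional Cahn--Hilliard equation converges to a single equilibrium, for every locally Lipschitz nonlinearity $f(u)$, under no-flux or periodic boundary conditions. The same holds for a viscoelastic bar with capillarity and fixed ends, and for the nonlocal equation $u_t=\eps^2u_{xx}-f(u)+\int f(u)$, which Park and Pego showed can have non-convergent solutions when $\eps=0$. No analyticity or nondegeneracy is assumed. Orbits in fact have finite length, because the mass-constrained van der Waals energy always satisfies a Kurdyka--\L{}ojasiewicz inequality. Unlike the theorem of Zelenyak and Matano for equations without a mass constraint, the result fails for smooth nonlinearities $f(x,u)$.
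\end{abstract}

\section{Introduction}

Let $\eps>0$, and let $f\colon\R\to\R$ be locally Lipschitz with primitive $F$. We consider the long-time behavior of bounded solutions of
\begin{equation}\label{eq:main}
\rho u_{tt}+\gamma u_t=(\mu+\nu u_t)_{xx},\qquad \mu=-\eps^2u_{xx}+f(u),\qquad 0<x<1,
\end{equation}
that have a fixed mean $\int_0^1u\,dx=m$. The boundary conditions are either periodic, or the no-flux conditions $u_x=(\mu+\nu u_t)_x=0$. The constants $\rho,\gamma,\nu$ are nonnegative, and we assume that either $\nu>0$, or $\rho=\nu=0<\gamma$.

Several standard models of phase transitions have this form. For $\rho=\nu=0$ it is the Cahn--Hilliard equation, and for $\rho=0$ and $\gamma,\nu>0$ it is the viscous Cahn--Hilliard equation \cite{NC88}. For $\gamma=0<\rho$ it governs the strain in a viscoelastic bar with capillarity whose ends are held fixed. For $\rho=\gamma=0$ and $\nu=1$ it is the mass-conserving Allen--Cahn equation of Rubinstein and Sternberg \cite{RS92},
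\begin{equation}\label{eq:AC}
u_t=\eps^2u_{xx}-f(u)+\int_0^1f(u)\,dx .
\end{equation}

In each case the van der Waals energy
\begin{equation}\label{d:E}
\E(u)=\int_0^1\Bigl(\frac{\eps^2}2u_x^2+F(u)\Bigr)dx
\end{equation}
is dissipated, after kinetic energy is added if $\rho>0$. A bounded solution therefore approaches the set of equilibria, which are the solutions of $\eps^2u_{xx}=f(u)-s$ that have mean $m$, for some constant $s$. This set may contain continua, so one is left with the following question.
\begin{equation}\label{Q}
\text{For arbitrary $f$, does each bounded solution have a limit as $t\to\infty$?}
\end{equation}
For \eqref{eq:AC} with $\eps=0$, Park and Pego \cite{PP} showed that the answer is no, even when $f$ is cubic or piecewise linear. For $\eps>0$ the answer is yes if $f$ is analytic or if the equilibria are isolated. To our knowledge the question has otherwise been open, even for $f\in C^\infty$.

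Our main result, Theorem~\ref{t:conv}, is that the answer is \emph{yes for every $\eps>0$ and every locally Lipschitz $f$}, in all of the models above. Moreover each orbit has finite length, with a bound that involves $f$ only through a Lipschitz constant.

This is a consequence of a property of the energy alone. We show in Theorem~\ref{t:grad} that for each $R$ there is an increasing, locally absolutely continuous function $\Phi$ such that
\begin{equation}\label{i:KL}
\Phi'(\E(u))\,\|\nabla\E(u)\|_{H^{-1}}\ge1
\end{equation}
at all non-equilibrium states with mean $m$ and $|u|\le R$. Here $\nabla\E$ is the constrained gradient, and $\Phi'$ may take the value $+\infty$. Inequalities of this type are normally derived from analyticity or o-minimality. We derive \eqref{i:KL} from a comparison principle for the equilibrium equation.

That comparison principle requires the material to be homogeneous, and so does the result. In Theorem~\ref{t:non} we construct a smooth function $f(x,u)$ for which \eqref{eq:main}, with $\rho=0$ and no-flux conditions, has a bounded solution whose $\omega$-limit set is a circle.

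\subsection{Related works}

Zelenyak \cite{Zel68} and Matano \cite{Mat78} proved that bounded solutions of scalar second-order parabolic equations on an interval, such as $u_t=u_{xx}-f(x,u)$ with separated boundary conditions, always converge. Theorem~\ref{t:conv} is the counterpart of their theorem for dynamics that conserve mass. The maximum principle and the count of zeros that underlie the second-order theory are not available for differences of solutions of \eqref{eq:main}. Indeed, Fiedler and Pol\'a\v cik \cite{FP90} showed that one nonlocal term can produce complicated dynamics in one dimension.

Hale and Massatt \cite{HM82} and Hale and Raugel \cite{HR92} gave an approach by invariant manifolds, for differentiable gradient-like systems in which zero is at most a simple eigenvalue at equilibria. For \eqref{eq:main} the Lagrange multiplier $s$ is a second shooting parameter, so the obvious bound on the multiplicity is two. That is enough room for non-convergence, as the planar gradient flow of Palis and de Melo \cite{PdM82} shows. Pol\'a\v cik with Rybakowski \cite{PR96} and with Simondon \cite{PS02} realized such flows in semilinear heat equations in several space dimensions.

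The equilibria of \eqref{d:E} were studied in the phase plane by Carr, Gurtin and Slemrod \cite{CGS84}. For cubic $f$ they were counted by Zheng \cite{Zhe86} and by Grinfeld and Novick-Cohen \cite{GNC95}. For analytic nonlinearities, the \L{}ojasiewicz--Simon inequality \cite{Sim83} yields convergence also in higher dimensions. See Rybka and Hoffmann \cite{RH99} and Abels and Wilke \cite{AW07} for the Cahn--Hilliard equation, Hoffmann and Rybka \cite{HR00} for viscoelasticity with capillarity, and Boussa\"id, Hilhorst and Nguyen \cite{BHN15} for \eqref{eq:AC}.

When $\eps=0$, convergence has been proved under the nondegeneracy condition of Andrews and Ball and variants of it \cite{AB82,NCP91,BS15}, and for solutions of \eqref{eq:AC} with finitely many values \cite{Peg92}. Park and Pego \cite{PP} reproved the latter result by a gradient inequality that does not use analyticity, and gave the counterexamples mentioned above.

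The form \eqref{i:KL} of the gradient inequality is due to Kurdyka \cite{Kur98}. Bolte, Daniilidis, Ley and Mazet \cite{BDLM10} characterized it by the integrability of the reciprocal of the least slope on level sets, and we prove a strengthened condition of that kind. The last step of our proof is a one-variable estimate of near-critical values, in the spirit of Yomdin's quantitative Sard theorem \cite{Yom83}.

\subsection{Discussion and plan}

The main observation is that the Lagrange multiplier is not really a second degree of freedom. An increasing equilibrium of given mean is determined by its value at one endpoint. We prove a stable version of this fact, which places all approximate equilibria near finitely many Lipschitz curves. Along a curve, a gradient inequality needs no structural hypothesis.

The argument never linearizes the equation. For this reason it covers nonlinearities with corners, periodic boundary conditions (where one must also exclude drift along translations), time-dependent mobilities and time discretizations. It gives no rate of convergence, and it says nothing new about the case $\eps=0$.

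Section~\ref{s:basic} fixes the class of solutions and provides a Lyapunov function. In Section~\ref{s:conv} we state the gradient inequality and deduce convergence from it. The inequality is proved in Section~\ref{s:grad}, and the inhomogeneous counterexample is built in Section~\ref{s:non}. In Section~\ref{s:eps} we note that the length bound must degenerate as $\eps\to0$.

\section{Basic properties of solutions}\label{s:basic}

Let $X=H^1(0,1)$ in the no-flux case and $X=H^1(\R/\mathbb Z)$ in the periodic case, and let $X_m$ consist of the elements of $X$ with mean $m$. We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the $L^2$ pairing and norm, and put $\calQ\phi=\phi-\int_0^1\phi$. Let $A=-\D_x^2$, acting on functions of mean zero with Neumann or periodic conditions. The dual of $X_0$ is denoted by $H^{-1}$ and has norm $\|\phi\|_{-1}=\|A^{-1/2}\phi\|$. The gradient of $\E$ on $X_m$ is
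\[
\nabla\E(u)=\eps^2A(u-m)+\calQ f(u),
\]
and
\begin{equation}\label{e:dual}
\|\nabla\E(u)\|_{-1}=\sup\Bigl\{\int_0^1\bigl(\eps^2u_x\phi_x+f(u)\phi\bigr)dx:\ \phi\in X_0,\ \|\phi_x\|\le1\Bigr\}.
\end{equation}
Set $B=\gamma A^{-1}+\nu$ and $|\phi|_B^2=\gamma\|\phi\|_{-1}^2+\nu\|\phi\|^2$. Then $\|\phi\|_{-1}+\|B\phi\|\le C|\phi|_B$, and \eqref{eq:main} with its boundary conditions reads
\begin{equation}\label{eq:abs}
\rho A^{-1}u_{tt}+Bu_t+\nabla\E(u)=0 .
\end{equation}

By a \emph{solution} we mean a function $u\in C([0,\infty);X_m)$, with $|u_t|_B\in L^2_{\rm loc}[0,\infty)$ and $\rho u_t\in C([0,\infty);H^{-1})$, that satisfies \eqref{eq:abs} as an $H^{-1}$-valued distribution together with the energy identity
\begin{equation}\label{e:energy}
\frac d{dt}\Bigl(\E(u)+\frac\rho2\|u_t\|_{-1}^2\Bigr)=-|u_t|_B^2 .
\end{equation}
These are the usual finite-energy solutions. A solution is \emph{bounded} if $|u|\le R$ for some $R$. If $F$ is bounded below, then every solution is bounded, by \eqref{e:energy}.

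For a bounded solution, let $\Lambda$ be the Lipschitz constant of $f$ on $[-R,R]$. We say that a constant \emph{depends only on the data} if it depends only on $\eps,\rho,\gamma,\nu,R,\Lambda$ and a bound for $\|u_x(0)\|^2+\rho\|u_t(0)\|_{-1}^2$.

When inertia is present we modify the energy in a standard way; compare \cite{HJ98}.

\begin{lemma}[Lyapunov function]\label{l:lyap}
Let $u$ be a bounded solution, and put $D=|u_t|_B+\|\nabla\E(u)\|_{-1}$. There is a locally absolutely continuous function $\calH(t)$ such that for a.e.\ $t>0$,
\begin{equation}\label{i:lyap}
-\calH'\ge cD^2,\qquad |\calH-\E(u)|\le CD^2,\qquad |\calH-F(m)|\le C .
\end{equation}
The constants $c,C>0$ depend only on the data.
\end{lemma}

\begin{proof}
Write $w=\nabla\E(u)$. Since $u$ has mean $m$, we have $|\int F(u)-F(m)|\le2\Lambda R^2$. So \eqref{e:energy} bounds $\|u_x\|$ and $\rho\|u_t\|^2_{-1}$, hence also $\|w\|_{-1}$ and $|\E(u)-F(m)|$. If $\rho=0$, then $\|w\|_{-1}=\|Bu_t\|_{-1}\le C|u_t|_B$, and we take $\calH=\E(u)$.

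If $\rho>0$, then $\nu>0$, so $\|\D_tf(u)\|\le\Lambda\|u_t\|\le C|u_t|_B$. Let $K=\rho\ip{A^{-1}w,A^{-1}u_t}$. By \eqref{eq:abs},
\[
K'=\rho\ip{\eps^2u_t+A^{-1}\calQ\D_tf(u),\,A^{-1}u_t}-\ip{A^{-1}w,Bu_t}-\|w\|_{-1}^2
\le C|u_t|_B^2-\tfrac12\|w\|_{-1}^2 .
\]
(The product rule is justified by expanding in eigenfunctions of $A$.) Also $|K|\le C\|w\|_{-1}\|u_t\|_{-1}$. Thus $\calH=\E(u)+\frac\rho2\|u_t\|_{-1}^2+\eta K$ satisfies \eqref{i:lyap} for small $\eta>0$.
\end{proof}

\section{The homogeneous case: convergence and finite length}\label{s:conv}

Our main result is the following.

\begin{theorem}[Convergence for arbitrary $f$]\label{t:conv}
Let $\eps>0$, let $f$ be locally Lipschitz, and let $u$ be a bounded solution of \eqref{eq:main} with no-flux or periodic boundary conditions. Then there is an equilibrium $\hat u\in X_m$ such that $u(t)\to\hat u$ in $H^1$ and $\rho u_t(t)\to0$ in $H^{-1}$ as $t\to\infty$. Moreover
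\begin{equation}\label{i:length}
\int_0^\infty|u_t|_B\,dt\le C,
\end{equation}
where $C$ depends only on the data.
\end{theorem}

To state the gradient inequality, fix $R\ge|m|$ and define, for $e\in\R$,
\begin{equation}\label{d:psi}
\psi(e)=\inf\Bigl\{\|\nabla\E(u)\|_{-1}+|\E(u)-e|^{1/2}:\ u\in X_m,\ |u|\le R\Bigr\}.
\end{equation}
This continuous function measures how far $e$ is from being a critical value.

\begin{theorem}[Gradient inequality]\label{t:grad}
Let $\eps>0$, and let $f$ have Lipschitz constant $\Lambda$ on $[-R,R]$. For either choice of $X$ there is a constant $C=C(\eps,\Lambda,R)$ such that
\begin{equation}\label{i:grad}
\int_J\frac{de}{\psi(e)}\le C(1+|J|)\qquad\text{for every bounded interval $J\subset\R$.}
\end{equation}
\end{theorem}

Here $1/0=+\infty$. Since $\psi(\E(u))\le\|\nabla\E(u)\|_{-1}$, inequality \eqref{i:KL} holds with $\Phi'=1/\psi$. We prove Theorem~\ref{t:grad} in the next section.

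\begin{proof}[Proof of Theorem~\ref{t:conv}]
1. Take $\calH$ and $D$ from Lemma~\ref{l:lyap}. Using $u(t)$ as a competitor in \eqref{d:psi} gives $\psi(\calH)\le CD$. Hence at a.e.\ time at which $D>0$,
\[
D\le\frac{-\calH'}{cD}\le C\,\frac{-\calH'}{\psi(\calH)} .
\]
The function $\calH$ is monotone and locally absolutely continuous, and its range lies in an interval $J$ of controlled length. By change of variables and \eqref{i:grad},
\[
\int_0^\infty D\,dt\le C\int_J\frac{de}{\psi(e)}\le C .
\]
This proves \eqref{i:length}.

2. It follows that $u(t)-m$ converges in $H^{-1}$. Being bounded in $H^1$, $u(t)$ converges uniformly and weakly in $H^1$ to some $\hat u\in X_m$. Choose $t_k\to\infty$ with $D(t_k)\to0$. The identity
\[
\eps^2(u-m)=A^{-1}\bigl(\nabla\E(u)-\calQ f(u)\bigr)
\]
shows that $u(t_k)\to\hat u$ in $H^1$ and that $\nabla\E(\hat u)=0$. The total energy in \eqref{e:energy} therefore decreases to $\E(\hat u)$. Since $\int F(u)\to\int F(\hat u)$, we obtain
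\[
\eps^2\|u_x\|^2+\rho\|u_t\|_{-1}^2\to\eps^2\|\hat u_x\|^2 .
\]
Together with weak convergence, this gives the stated strong convergence.
\end{proof}

\begin{remark}[Variable mobility]
The proof uses the dynamics only through \eqref{i:lyap}. It applies, for example, to $u_t=(b\mu_x)_x$ with any measurable mobility $b(x,t)$ lying between two positive constants, even one that depends on the solution. There $\frac d{dt}\E(u)=-\int b\mu_x^2$, and one takes $\calH=\E(u)$ and $D=\|\mu_x\|$.
\end{remark}

\begin{remark}[Discrete time]
Suppose a sequence $u_k\in X_m$ with $|u_k|\le R$ satisfies the descent conditions of \cite{ABS13},
\[
\E(u_{k})-\E(u_{k+1})\ge cD_k^2,\qquad \|\nabla\E(u_{k+1})\|_{-1}\le CD_k,\qquad D_k=|u_{k+1}-u_k|_B .
\]
The intervals $(\E(u_{k+1}),\E(u_{k+1})+cD_k^2)$ are disjoint, and $\psi\le CD_k$ on the $k$th one. Hence \eqref{i:grad} gives $\sum D_k<\infty$, and the sequence converges.
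\end{remark}

\section{Proof of the gradient inequality}\label{s:grad}

After dividing $\E$ by $\eps^2$ and extending $f$ by constants outside $[-R,R]$, we may assume that $\eps=1$ and that $f$ has Lipschitz constant $\Lambda$ on all of $\R$. In this section constants depend only on $\Lambda$.

\subsection{Reduction to two parameters}

For $z=(a,\kappa)\in\R^2$, put $s(z)=f(a)-\kappa$ and let $v=v_z$ solve
\begin{equation}\label{eq:shoot}
v''=f(v)-s(z),\qquad v(0)=a,\qquad v'(0)=0 .
\end{equation}
Thus $\kappa=v''(0)$. By Gronwall's inequality, $z\mapsto v_z$ is globally Lipschitz from $\R^2$ into $C^1[0,2]$. Define a residual and a reduced energy by
\[
N(z)=|v_z'(1)|+\Bigl|\int_0^1(v_z-m)\,dx\Bigr|,\qquad
G(z)=\E(v_z)-s(z)\int_0^1(v_z-m)\,dx .
\]
The function $N$ is globally Lipschitz, and its zeros correspond to the no-flux equilibria.

\begin{lemma}[Reduction]\label{l:red}
\begin{itemize}
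\item[(i)] For all $z,\tilde z\in\R^2$ we have $|G(\tilde z)-G(z)|\le C|\tilde z-z|\bigl(N(z)+|\tilde z-z|\bigr)$.
\item[(ii)] For either choice of $X$, let $u\in X_m$ with $|u|\le R$, and put $r=\|\nabla\E(u)\|_{-1}$. Then there is $z=(a,\kappa)$ with
\[
|a|\le R,\qquad N(z)\le Cr,\qquad |\E(u)-G(z)|\le Cr^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For any $u\in H^1(0,1)$, Taylor expansion about $v_z$ and an integration by parts using \eqref{eq:shoot} give
\begin{equation}\label{e:taylor}
\E(u)-s(z)\int_0^1(u-m)\,dx=G(z)+v_z'(1)\,(u-v_z)(1)+O\bigl(\|u-v_z\|_{H^1}^2\bigr).
\end{equation}
For $u=v_{\tilde z}$, the left side differs from $G(\tilde z)$ by at most $|s(\tilde z)-s(z)|N(\tilde z)$. This proves (i).

For (ii), let $s=\int_0^1f(u)$ and let $p$ be a primitive of $f(u)-s$, so that $p(0)=p(1)$. In the no-flux case normalize $p$ by $p(0)=0$. In the periodic case normalize it to have mean zero. It then vanishes somewhere, and after translating $u$ we again have $p(0)=0$.

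The integral in \eqref{e:dual} equals $\int(u_x-p)\phi_x$. In the no-flux case $\phi_x$ is an arbitrary element of the unit ball of $L^2$. In the periodic case it must have mean zero, but so does $u_x-p$. In both cases, therefore,
\[
\|u_x-p\|=r,\qquad p_x=f(u)-s,\qquad p(0)=p(1)=0 .
\]
Choose $z$ with $a=u(0)$ and $s(z)=s$. The pair $(u,p)$ solves the same initial value problem as $(v_z,v_z')$, up to an error of size $r$ in $L^2$. Gronwall's inequality gives
\[
\|u-v_z\|_{H^1}+\|p-v_z'\|_{L^\infty}\le Cr .
\]
Since $p(1)=0$ and $u$ has mean $m$, it follows that $N(z)\le Cr$. The last estimate now follows from \eqref{e:taylor}.
\end{proof}

\subsection{Reduction to one parameter}

Two parameters are one too many, in view of the example of Palis and de Melo. To remove one, regard \eqref{eq:shoot} as describing a particle released from rest at $a$. Increasing $\kappa$ adds a constant force, so the particle passes each point to the right of $a$ at a higher speed. It therefore stays ahead until it turns around, however $f$ may oscillate, and its mean position increases. The mass constraint thus determines $\kappa$.

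To make this quantitative, for integers $n\ge1$ define
\[
N_n(z)=\max_{0\le x\le1/n}\bigl(-v_z'(x)\bigr)_+ +\Bigl|\int_0^{1/n}(v_z-m)\,dx\Bigr| .
\]
This globally Lipschitz function measures the failure of $v_z$ to be nondecreasing with mean $m$ on $[0,1/n]$.

\begin{lemma}[Passage to one monotone piece]\label{l:lap}
There exist $c_0>0$ and $n_0$ such that whenever $\kappa>0$ and $N(z)\le c_0\kappa$, we have $N_n(z)\le CN(z)$ for some $n\le n_0$.
\end{lemma}

\begin{proof}
Write $v=v_z$ and $N=N(z)$. Since $|v'''|\le\Lambda|v'|$ a.e., Gronwall's inequality, applied forward and backward to $(v',v'')$, gives
\begin{equation}\label{i:speed}
c\kappa\le|v'|+|v''|\le C\kappa,\qquad |v-a|+|v'''|\le C\kappa\qquad\text{on $[0,2]$.}
\end{equation}
If $c_0$ is small, then $|v'(1)|\le c_0\kappa$ forces $|v''|$ to exceed a fixed multiple of $\kappa$ on a fixed neighborhood of $x=1$. Taking $c_0$ smaller if necessary, we find a zero $L$ of $v'$ with
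\[
|L-1|\le CN/\kappa\le\tfrac12 .
\]

Let $\tau$ be the first positive zero of $v'$. Since $v''(0)=\kappa$, \eqref{i:speed} bounds $\tau$ below by a positive constant. By uniqueness, $v$ is even about $0$ and about $\tau$. Hence $L=n\tau$ for an integer $n$ bounded by some $n_0$, and $|\tau-1/n|\le CN/\kappa$.

We have $v'\ge0$ on $[0,\tau]$ and $|v''|\le C\kappa$, so $v'\ge-CN$ on $[0,1/n]$. Using $|v-a|\le C\kappa$ and the symmetry of $v$, we also find
\[
\int_0^{1/n}(v-a)\,dx=\int_0^\tau(v-a)\,dx+O(N)=\frac1n\int_0^L(v-a)\,dx+O(N)=\frac{m-a}n+O(N).
\]
These two estimates give $N_n(z)\le CN$.
\end{proof}

\begin{lemma}[Comparison]\label{l:comp}
There is a constant $C_1$ such that for $n\le n_0$ and all $z_i=(a_i,\kappa_i)$ with $\kappa_1,\kappa_2>0$,
\begin{equation}\label{i:cone}
|\kappa_2-\kappa_1|\le C_1\bigl(|a_2-a_1|+N_n(z_1)+N_n(z_2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
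1. Because $N_n$ is Lipschitz, it suffices to treat the case $a_1=a_2=a$ and $\kappa_1<\kappa_2$. Write $v_i=v_{z_i}$ and $d=v_2-v_1$. Then $d(0)=d'(0)=0$ and $|d''-(\kappa_2-\kappa_1)|\le\Lambda|d|$. So there is a constant $x_0\in(0,1/n_0]$ such that
\begin{equation}\label{i:start}
d(x)\ge\tfrac14(\kappa_2-\kappa_1)x^2\qquad\text{on $[0,x_0]$.}
\end{equation}

2. Equation \eqref{eq:shoot} has the first integral
\[
\tfrac12(v_i')^2=F(v_i)-F(a)-f(a)(v_i-a)+\kappa_i(v_i-a).
\]
Consequently, for any two points $x_1,x_2$,
\begin{equation}\label{i:faster}
v_1(x_1)=v_2(x_2)>a\quad\Longrightarrow\quad|v_1'(x_1)|<|v_2'(x_2)| .
\end{equation}
Let $\tau\in(0,\infty]$ be the first positive zero of $v_2'$. On $(0,\tau)$ we have $v_2>a$ and $v_2'>0$. If $d$ had a first zero in this interval, then \eqref{i:faster} would give $d'>0$ there, which is impossible. Thus $d>0$ on $(0,\tau)$.

Suppose $\tau<1/n$. By \eqref{i:faster}, $v_1$ never takes the value $v_2(\tau)$, so it stays below that value. On $[\tau,1/n]$ we have $v_2\ge v_2(\tau)-N_n(z_2)$. In every case, then, $d\ge-N_n(z_2)$ on $[0,1/n]$.

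3. Combining this bound with \eqref{i:start}, we obtain
\[
N_n(z_1)+N_n(z_2)\ge\int_0^{1/n}d(x)\,dx\ge\frac{x_0^3}{12}(\kappa_2-\kappa_1)-N_n(z_2). \qedhere
\]
\end{proof}

\begin{lemma}[Finitely many curves]\label{l:curves}
There are functions $\sigma_j\colon\R\to\R$, $|j|\le n_0$, with Lipschitz constants at most $C_1$, such that
\[
\min_j|\kappa-\sigma_j(a)|\le CN(a,\kappa)\qquad\text{for all $(a,\kappa)\in\R^2$.}
\]
\end{lemma}

\begin{proof}
The choice $\sigma_0=0$ takes care of all points with $N\ge c_0|\kappa|$. For $1\le n\le n_0$, define
\[
\sigma_n(a)=\inf\bigl\{\tilde\kappa+C_1|a-\tilde a|+C_1N_n(\tilde a,\tilde\kappa):\ \tilde a\in\R,\ \tilde\kappa>0\bigr\}.
\]
This function is finite and $C_1$-Lipschitz. Let $z=(a,\kappa)$ with $\kappa>0$. Using $z$ as a competitor gives $\sigma_n(a)\le\kappa+C_1N_n(z)$, while \eqref{i:cone} gives $\sigma_n(a)\ge\kappa-C_1N_n(z)$. By Lemma~\ref{l:lap}, this takes care of the remaining points with $\kappa>0$.

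The substitution $v\mapsto-v$, $m\mapsto-m$, $f(u)\mapsto-f(-u)$ preserves $\Lambda$ and $N$ and reverses the sign of $\kappa$. It provides the functions $\sigma_{-n}$.
\end{proof}

\subsection{Near-critical values along a curve}

\begin{lemma}\label{l:sard}
Let $I$ be a compact interval. Suppose $h\colon I\to[0,\infty)$ is $K$-Lipschitz, and $g\colon I\to\R$ is Lipschitz with $|g'|\le Kh$ a.e. For $r>0$ put
\[
Z(r)=\{e\in\R:\ h(a)\le r\text{ and }|g(a)-e|\le r^2\text{ for some }a\in I\}.
\]
Then for any $r_0>0$, with $r_k=2^{-k}r_0$,
\[
\sum_{k\ge0}\frac{|Z(r_k)|}{r_k}\le4r_0+6K|I| .
\]
\end{lemma}

\begin{proof}
Consider those components of $\{h<2r\}$ that meet $\{h\le r\}$. Each one either equals $I$, or contains an interval of length at least $r/K$ on which $r<h<2r$. Their number is therefore at most $1+Kr^{-1}|\{r<h<2r\}|$.

The image under $g$ of such a component $I'$ is an interval of length at most $K\int_{I'}h$. The $r^2$-neighborhoods of these images cover $Z(r)$. Hence
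\[
\frac{|Z(r)|}r\le2r+2K\,|\{r<h<2r\}|+K\int_{\{h<2r\}}\frac hr\,da .
\]
Now sum over $r=r_k$. The sets $\{r_k<h<2r_k\}$ are disjoint. At each point of $I$, the sum of $h/r_k$ over those $k$ with $h<2r_k$ is at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grad}]
On $I=[-R,R]$ define $h_j(a)=N(a,\sigma_j(a))$ and $g_j(a)=G(a,\sigma_j(a))$. By Lemma~\ref{l:red}(i), these satisfy the hypotheses of Lemma~\ref{l:sard} with $K=K(\Lambda)$. Let $Z_j(r)$ be the corresponding sets.

Suppose $\psi(e)<r$. By Lemma~\ref{l:red}(ii) there is $z=(a,\kappa)$ with $a\in I$, $N(z)\le Cr$ and $|G(z)-e|\le Cr^2$. By Lemma~\ref{l:curves}, $z$ lies within distance $Cr$ of some point $(a,\sigma_j(a))$. The Lipschitz continuity of $N$ and Lemma~\ref{l:red}(i) then give
\[
h_j(a)\le Cr,\qquad |g_j(a)-e|\le Cr^2 .
\]
Thus there is a constant $r_0$ such that $\{\psi<2^{-k}\}\subset\bigcup_jZ_j(2^{-k}r_0)$ for all $k\ge0$.

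At every point, including the zeros of $\psi$, we have
\[
\frac1\psi\le1+\sum_{k\ge0}2^{k+1}\mathbf 1_{\{\psi<2^{-k}\}} .
\]
Integrating over $J$ and applying Lemma~\ref{l:sard} to each of the $2n_0+1$ curves proves \eqref{i:grad}.
\end{proof}

\section{Non-convergence: the inhomogeneous case}\label{s:non}

When $f$ depends on $x$, the first integral behind Lemma~\ref{l:comp} is lost, and the second shooting parameter can become a true degree of freedom.

\begin{theorem}[Non-convergence for $f(x,u)$]\label{t:non}
Let $\eps>0$ and $\rho=0$. There is a function $f\in C^\infty([0,1]\times\R)$ such that \eqref{eq:main}, with $f(x,u)$ in place of $f(u)$ and no-flux boundary conditions, has a bounded solution whose $\omega$-limit set is a circle of equilibria.
\end{theorem}

By rescaling $f$ and $t$ we may take $\eps=1$, and we take $m=0$. We first find a linear equation with a plane of equilibria, which is impossible for a Neumann problem without the mass constraint. We then follow the strategy of \cite{PR96,PS02} and place a flow of Palis--de Melo type on its center manifold.

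\subsection{A plane of equilibria}

\begin{lemma}\label{l:plane}
There exist $q,\phi_1,\phi_2\in C^\infty[0,1]$ such that, with $\calL=-\D_x^2+q$,
\[
\calL\phi_1=0,\qquad\calL\phi_2=1,\qquad\phi_i'(0)=\phi_i'(1)=0,\qquad\int_0^1\phi_i\,dx=0 .
\]
Moreover $\phi=(\phi_1,\phi_2)$ never vanishes, and its polar angle $\Theta(x)$ is strictly decreasing, with range of length greater than $\pi$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $0\le\chi\le1$ that is even about $\frac12$, vanishes near $0$ and on $[\frac14,\frac12]$, and equals $1$ on some interval. For $0\le\lambda<1$ put
\[
\phi_1=(1-\lambda\chi)\cos\pi x,\qquad q=\phi_1''/\phi_1,\qquad W(x)=\int_0^x\phi_1 .
\]
Then $q$ is smooth and even about $\frac12$, and $q=-\pi^2$ on $[\frac14,\frac34]$. Also $W>0$ on $(0,1)$ and $W(1)=0$.

Let $\phi_2$ solve $\calL\phi_2=1$ with $\phi_2(\frac12)=-W(\frac12)/\pi$ and $\phi_2'(\frac12)=0$. It is even about $\frac12$, and
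\begin{equation}\label{e:wr}
\phi_1\phi_2'-\phi_2\phi_1'=-W,
\end{equation}
since the two sides have the same derivative and agree at $\frac12$. In particular $\phi_2'(0)=\phi_2'(1)=0$.

For $\lambda=0$ we have $\phi_2=-1/\pi^2$. For general $\lambda$, integration by parts and \eqref{e:wr} give
\[
\int_0^{1/4}\phi_2\,dx=\frac{W\phi_2}{\phi_1}\Big|_{x=1/4}+\int_0^{1/4}\frac{W^2}{\phi_1^2}\,dx .
\]
As $\lambda\to1$ the last integral tends to $+\infty$, while $\phi_2$ stays bounded on $[\frac14,\frac12]$. So $\phi_2$ has mean zero for some $\lambda$, which we fix.

By \eqref{e:wr}, $\phi\ne0$ and $\Theta'<0$ on $(0,1)$, and $\phi_1\neq0$ at the endpoints. If the range of $\Theta$ had length at most $\pi$, then $\phi(x)$ would lie in an open half-plane bounded by a line through the origin for $0<x<1$, and could not have mean zero.
\end{proof}

\subsection{The nonlinearity}

Let $k(z)=e^{(i-1)/z}$ for $z>0$ and $k(z)=0$ for $z\le0$. This function is smooth, with bounded derivatives. By Lemma~\ref{l:plane} we can choose a smooth function $\zeta$, supported inside the range of $\Theta$, with $\sum_{j\in\mathbb Z}\zeta(\cdot+j\pi)=1$. For a small $\delta>0$ to be fixed below, set
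\[
f(x,u)=q(x)u+\delta V_u(x,u),\qquad
V(x,u)=|\Theta'|\,\zeta(\Theta)\,\im\Bigl[e^{-2i\Theta}\,k\Bigl(\frac{|u|}{|\phi(x)|}-1\Bigr)\Bigr].
\]
The function $V$ is smooth and vanishes for $|u|\le|\phi(x)|$. Hence $\xi\cdot\phi$ is an equilibrium for every $\xi\in\R^2$ with $|\xi|\le1$. The energy is now $\E(u)=\int\bigl(\frac12u_x^2+\frac12qu^2+\delta V(x,u)\bigr)dx$.

Write $\xi=(1+y)(\cos\theta,\sin\theta)$. Changing variables from $x$ to $\Theta-\theta$, we find
\[
P(\xi):=\int_0^1V(x,\xi\cdot\phi)\,dx=\im\bigl[e^{-2i\theta}\Gamma(y)\bigr],\qquad
\Gamma(y)=\int_{-\pi/2}^{\pi/2}e^{-2i\omega}k\bigl((1+y)\cos\omega-1\bigr)\,d\omega .
\]
To evaluate $\Gamma$ as $y\downarrow0$, put $\omega=y\eta$ and $z=(1+y)\cos\omega-1$. Where $z>0$, the quantity $1/z-1/y$ is at least $c\eta^2$, and for fixed $\eta$ it tends to $\eta^2/2$. Since $k'=(1-i)z^{-2}k$, dominated convergence gives
\begin{equation}\label{e:Gamma}
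\Gamma(y)=\bigl(c_*+o(1)\bigr)\,y\,k(y),\qquad
\frac{\Gamma'(y)}{\Gamma(y)}=\frac{1-i+o(1)}{y^2},\qquad c_*=\int_\R e^{(i-1)\eta^2/2}\,d\eta\ne0 .
\end{equation}

For small $y>0$ choose a continuous branch of $\arg\Gamma$. It tends to $+\infty$ as $y\downarrow0$. Regard $\theta$ as a real variable, and put $\beta=\arg\Gamma(y)-2\theta$. Then, uniformly in $\theta$,
\begin{equation}\label{e:P}
P=|\Gamma|\sin\beta,\qquad
\D_yP=\frac{|\Gamma|}{y^2}\bigl(\sin\beta-\cos\beta+o(1)\bigr),\qquad
\D_\theta P=-2|\Gamma|\cos\beta .
\end{equation}
In particular $|\nabla P|\ge c|\Gamma|$ for small $y>0$.

\subsection{Estimates on the center manifold}

\begin{lemma}\label{l:cm}
For small $\delta$ there is a Lipschitz map $S\colon\R^2\to X_0$, vanishing for $|\xi|\le1$, such that the states $u=\xi\cdot\phi+S(\xi)$ form an invariant manifold. On it $\xi$ obeys a Lipschitz differential equation, and as $y\downarrow0$,
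\begin{equation}\label{e:cm}
M\dot\xi=-\delta\nabla P(\xi)+o(|\Gamma(y)|),\qquad \E(u)=\delta P(\xi)+o(|\Gamma(y)|),
\end{equation}
where $M$ is the positive definite matrix with entries $\ip{B\phi_i,\phi_j}$.
\end{lemma}

\begin{proof}
1. The operator $B^{-1}\calQ\calL$ is self-adjoint for the norm $|\cdot|_B$ and bounded below, with form domain $X_0$ and compact resolvent. Its kernel is spanned by $\phi_1$ and $\phi_2$, since an element $u$ of the kernel is determined by $u(0)$ and the constant $\calL u$.

Decompose $u=\xi\cdot\phi+u^\perp$ orthogonally for $|\cdot|_B$. The solutions defined for all $t\in\R$ with $u^\perp$ bounded are those that satisfy
\begin{equation}\label{e:LP}
M\dot\xi=-\delta\int_0^1V_u(x,u)\,\phi\,dx,\qquad
u^\perp(t)=\delta\int_\R\mathcal G(t-t')\,V_u(\cdot,u(t'))\,dt' .
\end{equation}
Here $\mathcal G$ is the Green's function for the nonzero part of the spectrum. For some $b>0$ it satisfies
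\[
\|\mathcal G(t)\|_{L^2\to H^1}\le C(1+|t|^{-3/4})e^{-b|t|}.
\]
(The exponent $\frac34$ is needed when $\nu=0$; otherwise $\frac12$ suffices.)

We now use the standard Lyapunov--Perron construction; see \cite[Ch.~6]{Hen81}. The function $V_u$ is bounded and globally Lipschitz in $u$. So for small $\delta$ and given $\xi(0)$, the integrated form of \eqref{e:LP} is a contraction in the norm $\sup_te^{-b|t|/2}\|u(t)\|_{H^1}$. The map $S(\xi(0))=u^\perp(0)$ has Lipschitz constant $O(\delta)$. By uniqueness its graph is invariant, and $S=0$ on the unit disk.

2. It follows that $\|S(\xi)\|_{L^\infty}\le C\delta y$ for $y>0$. Fix $\delta$ so small that $|u|/|\phi|-1\le1.05\,y$ for all $u$ between $\xi\cdot\phi$ and $\xi\cdot\phi+S(\xi)$. For such $u$,
\begin{equation}\label{i:flat}
|V_u|+|V_{uu}|\le Ce^{-0.9/y}.
\end{equation}
Consider an orbit with $y(0)=y$ small. As long as $y(t)\le1.1\,y$, both $|V_u|$ and $|\dot\xi|$ are $O(e^{-0.8/y})$. This therefore persists for $|t|\le y^{-2}$, and \eqref{e:LP} yields
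\[
\|S(\xi)\|_{H^1}\le Ce^{-0.8/y}+Ce^{-b/y^2}\le Ce^{-0.8/y}.
\]
The quadratic part of $\E(u)$ equals $\frac12\ip{\calL S,S}$. With \eqref{i:flat}, we see that both errors in \eqref{e:cm} are $O(e^{-1.6/y})$, which is $o(|\Gamma|)$ by \eqref{e:Gamma}.
\end{proof}

\subsection{Proof of non-convergence}

\begin{proof}[Proof of Theorem~\ref{t:non}]
1. By \eqref{e:Gamma}, \eqref{e:P} and \eqref{e:cm}, we can fix $y_0>0$ such that the following hold on the invariant manifold for $0<y\le y_0$.
\begin{itemize}
\item[(a)] There are no equilibria.
\item[(b)] If $0\le\sin\beta\le\frac35$, then $\dot y\cos\beta>0$ and $\dot\beta\cos\beta<0$.
\item[(c)] If $\sin\beta\ge\frac35$, then $\E\ge\frac12\delta|\Gamma(y)|$.
\end{itemize}
To see (b), note that $|\sin\beta-\cos\beta|\ge\frac15$ there. The radial component of $\nabla P$ then dominates, and $M$ is positive definite. So $\dot y$ has the sign of $-\D_yP$, and $|\dot\theta|\le C|\dot y|$. Consequently $\dot\beta=-(1+o(1))y^{-2}\dot y$.

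2. In the $(y,\theta)$ plane consider the strip $\Sigma=\{0<y<y_0,\ 0<\beta<\pi\}$. Choose $y_1\in(0,y_0)$ so small that $\E<\frac12\delta|\Gamma(y_0)|$ on the arc $\mathcal A=\{y=y_1,\ 0\le\beta\le\pi\}$. We claim that some orbit starting on $\mathcal A$ remains in $\Sigma$ for all $t\ge0$.

No such orbit reaches $y=0$ in finite time, since that circle consists of equilibria. If the claim fails, then each one has a first time $t\ge0$ at which $\beta=0$, $\beta=\pi$ or $y=y_0$. In the last case $\sin\beta<\frac35$, by (c) and the decay of the energy. Since also $\dot y\ge0$ at that time, (b) gives $\cos\beta>0$ and $\dot y>0$.

By (b), then, the vector field points strictly outward across each boundary piece that contains the exit point. So the exit point depends continuously on the initial point. At the exit point $\cos\beta$ never vanishes, yet it equals $1$ and $-1$ for the two ends of $\mathcal A$. This contradiction proves the claim.

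3. An orbit that remains in $\Sigma$ gives a bounded solution of \eqref{eq:main}. Its $\omega$-limit set consists of equilibria, so $y(t)\to0$ by (a). Since $\beta$ stays bounded,
\[
\theta(t)=\tfrac12\bigl(\arg\Gamma(y(t))-\beta(t)\bigr)\to+\infty .
\]
The $\omega$-limit set is therefore the whole circle $\{\xi\cdot\phi:|\xi|=1\}$.
\end{proof}

\section{Sensitivity to vanishing capillarity}\label{s:eps}

We close by comparing Theorem~\ref{t:conv} with the counterexamples of Park and Pego. Let $f(u)=u^3-u$. By \cite[Section 5]{PP}, equation \eqref{eq:AC} with $\eps=0$ has a smooth bounded solution $u^0$ that does not converge in $L^2$. Its orbit has infinite length.

Let $u^\eps$ solve \eqref{eq:AC} with Neumann conditions and the same initial data. The difference $d=u^\eps-u^0$ has mean zero, and $f'\ge-1$, so
\[
\frac12\frac{d}{dt}\|d\|^2\le\frac{\eps^2}4\|u^0_x\|^2+\|d\|^2 .
\]
Thus $u^\eps\to u^0$ in $L^2$, uniformly on bounded time intervals. By lower semicontinuity of length,
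\[
\int_0^\infty\|u^\eps_t\|\,dt\to\infty\qquad\text{as $\eps\to0$,}
\]
although each of these integrals is finite by Theorem~\ref{t:conv}. A solution with small capillarity can thus follow arbitrarily many of the slow oscillations found in \cite{PP} before it settles down.

\begin{thebibliography}{99}\small

\bibitem{AW07} H.~Abels and M.~Wilke, \emph{Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy}, Nonlinear Anal., 67 (2007), pp.~3176--3193.

\bibitem{AB82} G.~Andrews and J.~M. Ball, \emph{Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity}, J. Differential Equations, 44 (1982), pp.~306--341.

\bibitem{ABS13} H.~Attouch, J.~Bolte, and B.~F. Svaiter, \emph{Convergence of descent methods for semi-algebraic and tame problems}, Math. Program., 137 (2013), pp.~91--129.

\bibitem{BS15} J.~M. Ball and Y.~\c Seng\"ul, \emph{Quasistatic nonlinear viscoelasticity and gradient flows}, J. Dynam. Differential Equations, 27 (2015), pp.~405--442.

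\bibitem{BDLM10} J.~Bolte, A.~Daniilidis, O.~Ley, and L.~Mazet, \emph{Characterizations of \L{}ojasiewicz inequalities: subgradient flows, talweg, convexity}, Trans. Amer. Math. Soc., 362 (2010), pp.~3319--3363.

\bibitem{BHN15} S.~Boussa\"id, D.~Hilhorst, and T.~N. Nguyen, \emph{Convergence to steady state for the solutions of a nonlocal reaction-diffusion equation}, Evol. Equ. Control Theory, 4 (2015), pp.~39--59.

\bibitem{CGS84} J.~Carr, M.~E. Gurtin, and M.~Slemrod, \emph{Structured phase transitions on a finite interval}, Arch. Rational Mech. Anal., 86 (1984), pp.~317--351.

\bibitem{FP90} B.~Fiedler and P.~Pol\'a\v cik, \emph{Complicated dynamics of scalar reaction diffusion equations with a nonlocal term}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~167--192.

\bibitem{GNC95} M.~Grinfeld and A.~Novick-Cohen, \emph{Counting stationary solutions of the Cahn--Hilliard equation by transversality arguments}, Proc. Roy. Soc. Edinburgh Sect. A, 125 (1995), pp.~351--370.

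\bibitem{HM82} J.~K. Hale and P.~Massatt, \emph{Asymptotic behavior of gradient-like systems}, in Dynamical Systems II, Academic Press, 1982, pp.~85--101.

\bibitem{HR92} J.~K. Hale and G.~Raugel, \emph{Convergence in gradient-like systems with applications to PDE}, Z. Angew. Math. Phys., 43 (1992), pp.~63--124.

\bibitem{HJ98} A.~Haraux and M.~A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations, 144 (1998), pp.~313--320.

\bibitem{Hen81} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HR00} K.-H. Hoffmann and P.~Rybka, \emph{On convergence of solutions to the equation of viscoelasticity with capillarity}, Comm. Partial Differential Equations, 25 (2000), pp.~1845--1890.

\bibitem{Kur98} K.~Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier, 48 (1998), pp.~769--783.

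\bibitem{Mat78} H.~Matano, \emph{Convergence of solutions of one-dimensional semilinear parabolic equations}, J. Math. Kyoto Univ., 18 (1978), pp.~221--227.

\bibitem{NC88} A.~Novick-Cohen, \emph{On the viscous Cahn--Hilliard equation}, in Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, pp.~329--342.

\bibitem{NCP91} A.~Novick-Cohen and R.~L. Pego, \emph{Stable patterns in a viscous diffusion equation}, Trans. Amer. Math. Soc., 324 (1991), pp.~331--351.

\bibitem{PdM82} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{PP} S.~Park and R.~L. Pego, \emph{Convergence and non-convergence in a nonlocal gradient flow}, arXiv:2308.04281.

\bibitem{Peg92} R.~L. Pego, \emph{Stabilization in a gradient system with a conservation law}, Proc. Amer. Math. Soc., 114 (1992), pp.~1017--1024.

\bibitem{PR96} P.~Pol\'a\v cik and K.~P. Rybakowski, \emph{Nonconvergent bounded trajectories in semilinear heat equations}, J. Differential Equations, 124 (1996), pp.~472--494.

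\bibitem{PS02} P.~Pol\'a\v cik and F.~Simondon, \emph{Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains}, J. Differential Equations, 186 (2002), pp.~586--610.

\bibitem{RS92} J.~Rubinstein and P.~Sternberg, \emph{Nonlocal reaction-diffusion equations and nucleation}, IMA J. Appl. Math., 48 (1992), pp.~249--264.

\bibitem{RH99} P.~Rybka and K.-H. Hoffmann, \emph{Convergence of solutions to Cahn--Hilliard equation}, Comm. Partial Differential Equations, 24 (1999), pp.~1055--1077.

\bibitem{Sim83} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math., 118 (1983), pp.~525--571.

\bibitem{Yom83} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann., 264 (1983), pp.~495--515.

\bibitem{Zel68} T.~I. Zelenyak, \emph{Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable}, Differential Equations, 4 (1968), pp.~17--22.

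\bibitem{Zhe86} S.~Zheng, \emph{Asymptotic behavior of solution to the Cahn--Hilliard equation}, Appl. Anal., 23 (1986), pp.~165--184.

\end{thebibliography}
\end{document}
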